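\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Optimal construction of atomic macro-coherence in dense media: an exact saturation law and pulses that do not degrade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much Raman coherence a given amount of laser light can build in a dense $\Lambda$ medium. Within the Maxwell-Bloch model, and for any ratio of oscillator strengths, a total photon fluence $F$ can bring a target of density $N$ arbitrarily close to maximum macro-coherence if and only if its length does not exceed $2F/N$. This is half a photon per atom, whereas in barium the pulses studied by Mart\'in Vaquero \emph{et al.} use about $1.8\times10^3$. The optimum is approached by a time-reversed superradiant Pump pulse followed by an arbitrarily weak Stokes pulse. For transient coherence we give an exact pulse pair which, whenever the Pump transition is the stronger one, takes every atom to $|\rho_{13}|=1/2$ and back to the ground state over an unlimited distance. No adiabatic or weak-field approximation is made.
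\end{abstract}

\maketitle

\section{Introduction}

The absolute masses of the neutrinos, and whether they are Dirac or Majorana particles, are still unknown. Atomic energies are much closer to these masses than nuclear energies are, which motivates the search for Radiative Emission of Neutrino Pairs (RENP) from metastable atoms \cite{Fukumi}. The rate is useful only if a macroscopic number of atoms share a phased superposition of the ground and metastable states. The lasers that prepare this superposition must therefore cross a very thick target.

Boyero \emph{et al.} proposed two-photon Coherent Population Return (CPR) for this task \cite{Boyero}. Mart\'in Vaquero, Cuevas-Maraver and Peralta Conde simulated its propagation in barium \cite{MV}. They found that Gaussian pulses degrade, and that coherence is induced only up to a saturation distance fitted by
\begin{equation}\label{fit}
NL_{\rm sat}=2.96\times10^5\ \mu{\rm m}^{-2},
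\end{equation}
where $N$ is the density. They left open how far this limit can be moved by other pulses.

Much is known about particular families of pulses. Dark-state preparation gives near-maximum coherence in thick media \cite{Jain,Kozlov}, but requires a number of Stokes photons at least equal to the number of atoms weighted by the ratio of oscillator strengths \cite{HarrisLuo}. Adiabatic propagation has been solved for dark and bright states, and is limited by pulse energy and reshaping \cite{Grobe,Grig01,Grig09}. Chirped pairs have been studied numerically \cite{Sandor}. Steady pulses in three-level media have a long history \cite{Bolshov}, with soliton theories for equal oscillator strengths \cite{Hioe,Park} and for the far-detuned Raman limit \cite{Steudel}. An optimization over \emph{all} pulses is available for weak signals, for which Gorshkov \emph{et al.} showed that optimal storage is the time reverse of retrieval \cite{Gorshkov}. That theory is linear and does not apply when half of the population is moved. We know of no earlier solution of the optimization at maximum coherence.

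In this article we solve that problem. We show that the longest target that can be made fully coherent at one time has $NL=2F$, where $F$ counts the photons of both lasers per unit area. The upper bound is elementary, and the work lies in proving that it is reached. We then remove the saturation distance of two-photon CPR by means of an exact solution, and show that in barium its speed is at least 60\,\% of the best possible.

Our constructions borrow several ideas. Time reversal and transfer by a short $\pi$ pulse come from Ref.~\cite{Gorshkov}, and reversibility beyond the linear regime was discussed in Ref.~\cite{Moiseev}. Holding light in a subradiant state was proposed in Ref.~\cite{Kalachev}. The use of a rotation angle as the unknown comes from self-induced transparency \cite{Lamb}.

Nothing in the argument is specific to neutrinos, so the results also apply to other uses of thick coherent media, such as frequency conversion.

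\section{The cost of macro-coherence}

The target occupies $0\le z\le L$ and starts in the ground state $|1\rangle$. The Pump couples $|1\rangle$ to the upper state $|2\rangle$, and the Stokes couples $|2\rangle$ to the metastable state $|3\rangle$. With wavenumbers $k_j$, dipole moments $\mu_{ij}$ and Rabi frequencies $\Omega_j(z,t)$, the propagation constants and incident photon fluences are
\begin{equation}
\kappa_P=\frac{Nk_P\mu_{12}^2}{\hbar\epsilon_0},\qquad
\kappa_S=\frac{Nk_S\mu_{23}^2}{\hbar\epsilon_0},\qquad
F_j=\frac{N}{2\kappa_j}\int|\Omega_j(0,t)|^2dt .
\end{equation}
Collective emission needs a coherence that is both large and of plane-wave form. We therefore measure the macro-coherence by
\begin{equation}
C_q=\frac2L\left|\int_0^L\rho_{31}\,e^{-iqz}dz\right|\le1 .
\end{equation}
Here $q$ is the shift of its wavenumber from $k_P-k_S$. Such a shift changes the momentum balance of RENP \cite{Tanaka}.

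For barium, $\mu_{12}=8$\,D at 553.7\,nm and $\mu_{23}=0.2$\,D at 1500.4\,nm \cite{Boyero}. Hence $\kappa_P/N=8.6\times10^{-6}\,{\rm m^2/s}$ and $\kappa_P/\kappa_S=4.3\times10^3$. The pulses behind Eq.~(\ref{fit}) have peak Rabi frequencies of $20\,{\rm ns}^{-1}$ and a width of 7\,ns, which gives $F_P=1.2\times10^5\,\mu{\rm m}^{-2}$ and $F_S=5.3\times10^8\,\mu{\rm m}^{-2}$. They spend $1.8\times10^3$ photons for each atom reached.

The standard alternatives are also expensive. Dark-state preparation needs about $\kappa_P/\kappa_S$ photons per atom \cite{HarrisLuo}. A far-detuned Raman $\pi/2$ pulse has $\int|\Omega_P\Omega_S|dt\simeq\pi\Delta$, and sees a thin target when $\Delta\gg\kappa_PL$. It then needs many more than $\sqrt{\kappa_P/\kappa_S}\simeq66$ photons per atom.

\section{Wave propagation}

\subsection{The model}

In the rotating wave and slowly varying envelope approximations, with $t$ the retarded time,
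\begin{equation}\label{liou}
\partial_t\rho=-i[H,\rho],\qquad
H=\frac12\begin{pmatrix}0&\Omega_P^*&0\\ \Omega_P&0&\Omega_S\\0&\Omega_S^*&0\end{pmatrix},
\end{equation}
\begin{equation}\label{maxw}
\partial_z\Omega_P=-i\kappa_P\rho_{21},\qquad \partial_z\Omega_S=-i\kappa_S\rho_{23}.
\end{equation}
The envelopes are complex, so all detunings and chirps are included as phases of the inputs. Reference~\cite{MV} keeps only the real parts of Eq.~(\ref{maxw}), and prints the Stokes equation with the opposite sign. The sign used here is the one that conserves photon number in a $\Lambda$ system.

For bounded, piecewise smooth inputs, successive approximations give a unique solution, smooth in $z$. It is global because $\rho$ remains a density matrix and $|\Omega_j(z,t)|\le|\Omega_j(0,t)|+\kappa_jL$.

As in Ref.~\cite{MV}, relaxation is absent unless we say otherwise. When included, it is a Lindblad term ${\cal L}\rho$ in Eq.~(\ref{liou}) with $({\cal L}\rho)_{11}\ge0$ and $\|{\cal L}\rho\|_{\rm HS}\le\Gamma$ in the Hilbert-Schmidt norm. This covers spontaneous decay among the three levels and dephasing.

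We shall need to compare a solution with an approximate one. Let $(\bar\rho,\bar\Omega)$ obey Eq.~(\ref{liou}) exactly, and Eq.~(\ref{maxw}) up to a defect $d=(d_P,d_S)$, where
\begin{equation}
d_P=\bar\Omega_P(z,t)-\Omega_P(0,t)+i\kappa_P\int_0^z\bar\rho_{21}\,dz'
\end{equation}
and likewise for $d_S$. Put $D=\|\rho-\bar\rho\|_{\rm HS}$, $M(t)=L^{-1}\int_0^LD\,dz$ and $\kappa=\max(\kappa_P,\kappa_S)$. The term $[H,\rho-\bar\rho]$ does not change $D$, and $\|[H-\bar H,\bar\rho]\|_{\rm HS}\le|\Omega-\bar\Omega|$, the Euclidean norm of the two field differences. Therefore
\begin{equation}
\partial_tD\le\Gamma+|d|+\kappa\int_0^zD\,dz' .
\end{equation}
On $t_0\le t\le t_0+T$, the function $G=L^{-1}\int_0^zD\,dz'$ thus obeys $G\le M(t_0)+T(\Gamma+\sup|d|)+\kappa\int_{t_0}^t\!\int_0^zG$. Iterating, and using $\sum_na^n/(n!)^2\le e^{2\sqrt a}$, we obtain
\begin{equation}\label{comp}
M(t)\le\big[M(t_0)+T(\Gamma+\sup|d|)\big]\,e^{2\sqrt{\kappa LT}} .
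\end{equation}
The same iteration applied to $D$ gives Eq.~(\ref{comp}) with $M$ replaced by $\max_zD$.

\subsection{An upper limit for all pulses}

Equations (\ref{liou}) and (\ref{maxw}) give $\partial_t\rho_{11}={\rm Im}(\Omega_P^*\rho_{21})=\partial_z|\Omega_P|^2/2\kappa_P$, and relaxation can only increase $\rho_{11}$. Integration gives the usual photon balance,
\begin{equation}\label{count}
N\int_0^L(1-\rho_{11})\,dz\le F_P .
\end{equation}
Positivity of $\rho$ gives $|\rho_{31}|\le\sqrt{n(1-n)}$ with $n=1-\rho_{11}$. This function of $n$ is concave, and increases up to its maximum at $n=1/2$. By Jensen's inequality, at all times and for all $q$,
\begin{equation}\label{upper}
C_q\le2\sqrt{x(1-x)},\qquad x=\min\left\{\frac{F_P}{NL},\frac12\right\}.
\end{equation}
To approach equality, the target must keep almost every Pump photon, distribute them evenly, and end with a linear phase and an empty state $|2\rangle$. We achieve this in two steps.

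\subsection{The Pump pulse}\label{pump}

With the Stokes laser off, the atoms are described by the unit Bloch vector $\bm b=(p,w)$, where $p=2i\rho_{21}$ and $w=\rho_{11}-\rho_{22}$. In this subsection lengths are in units of $L$ and times in units of $2/\kappa_PL$. The Pump Rabi frequency in these units is $E$, and $\|\cdot\|$ is the norm of $L^2(0,1)$. The equations read
\begin{equation}\label{two}
p_t=Ew,\qquad w_t=-{\rm Re}(E^*p),\qquad E_z=-p .
\end{equation}
Let $R=|\bm b-\bm b_0|$ be the distance to the ground state $\bm b_0=(0,1)$, so that $R^2=2(1-w)=4\rho_{22}$. We use two conservation laws familiar from sine-Gordon theory,
\begin{equation}\label{cons}
\partial_tR^2+\partial_z|E|^2=0,\qquad \partial_t|\bm b_z|^2+\partial_zR^2=0 .
\end{equation}
The first is immediate. For the second, differentiate the Bloch equations in $z$. The terms containing $E$ cancel, leaving $\frac12\partial_t|\bm b_z|^2=-w\,{\rm Re}(p_z^*p)+w_z|p|^2$. This equals $w_z$ because $|p|^2+w^2=1$. We also use
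\begin{equation}\label{sob}
\max_zR^2\le\|R\|^2+2\|R\|\,\|\bm b_z\|\le2\|R\|\,(1+\|\bm b_z\|).
\end{equation}

\emph{Free decay.} Suppose that no light enters for $t\ge0$, and that the initial profile is smooth and equals $\bm b_0$ at $z=0$. Put $K=\|\bm b_z(\cdot,0)\|^2$. The atoms at $z=0$ stay in the ground state, so integrating the second law over $[0,z]\times[0,t]$ gives
\begin{equation}\label{dec1}
\|\bm b_z(\cdot,t)\|^2\le K,\qquad \int_0^\infty R^2(z,t)\,dt\le K\quad\text{for every }z .
\end{equation}
By the first law $\|R\|^2$ is nonincreasing. Together with Eqs.~(\ref{sob}) and (\ref{dec1}), this gives
\begin{equation}\label{dec2}
\int_0^\infty\|R\|^2dt\le K,\qquad \|R(\cdot,t)\|^2\le\frac Kt,\qquad \max_zR\to0 .
\end{equation}
The medium thus radiates all its excitation. This is the familiar superradiant ringing \cite{Burnham} (see Ref.~\cite{LiMiller} for related long-time asymptotics).

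\emph{Time reversal.} Let $\bm b_*(z)$ be any smooth, nonconstant profile with $\bm b_*(1)=\bm b_0$, and let $K=\|\bm b_*'\|^2$. Denote by $(\bm b^{\rm f},E^{\rm f})$ the free decay of $\bm b_*(1-z)$. Then
\begin{equation}\label{rev}
\bar{\bm b}(z,t)=\bm b^{\rm f}(1-z,-t),\qquad \bar E(z,t)=-E^{\rm f}(1-z,-t)
\end{equation}
solves Eq.~(\ref{two}) for $t\le0$. It ends in $\bm b_*$, and no light is transmitted. By Eqs.~(\ref{cons}) and (\ref{dec2}),
\begin{equation}\label{energy}
\int_{-\infty}^t|\bar E(0,t')|^2dt'=\|\bar R(\cdot,t)\|^2 .
\end{equation}

\emph{A pulse of finite duration.} The solution (\ref{rev}) has an infinite past, whereas the real target is exactly in $|1\rangle$ at some time $-T$. We must show that the input $\bar E(0,t)$, restricted to $-T\le t\le0$, still works. In the linear theory this follows from unitarity. Here Eq.~(\ref{comp}) is not enough, since the initial error is only known to fall as $T^{-1/2}$.

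Let $(\bm b,E)$ be the solution with this truncated input. Since $\int_{-\infty}^0\bar R^2(0,t)dt\le K$, there are arbitrarily large $T$ with $T\bar R^2(0,-T)\le K$, and we choose one of them. At $z=0$ the vectors $\bm b$ and $\bar{\bm b}$ undergo the same rotation, so $R(0,t)\le\bar R(0,t)+\bar R(0,-T)$. The second law then gives
\begin{equation}
\|\bm b_z(\cdot,t)\|^2\le\int_{-T}^0R^2(0,t')\,dt'\le4K .
\end{equation}
The first law and Eq.~(\ref{energy}) give $\|R\|\le\|\bar R\|$. By Eq.~(\ref{sob}), both $R^2$ and $\bar R^2$ are therefore bounded by
\begin{equation}\label{m}
m(t)=2(1+2\sqrt K)\,\|\bar R(\cdot,t)\|,\qquad\text{with}\qquad \int_{-\infty}^0m^2dt\le4K(1+2\sqrt K)^2 .
\end{equation}

The differences $\delta\bm b=\bm b-\bar{\bm b}$ and $\delta E=E-\bar E$ obey
\[
\delta p_t=E\,\delta w+\bar w\,\delta E,\qquad
\delta w_t=-{\rm Re}(E^*\delta p+\delta E^*\bar p),\qquad \delta E_z=-\delta p ,
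\]
and hence
\begin{equation}
\partial_t|\delta\bm b|^2+\partial_z|\delta E|^2=-2\,{\rm Re}\big\{\delta E^*\,[(1-\bar w)\,\delta p+\bar p\,\delta w]\big\}.
\end{equation}
We have $1-\bar w\le m/2$, $|\bar p|\le\sqrt m$ and $|\delta w|=|R^2-\bar R^2|/2\le\sqrt m\,|\delta\bm b|$. The right side is thus at most
\[
3m\,|\delta E|\,|\delta\bm b|\le|\delta E|^2+\tfrac94m^2|\delta\bm b|^2 .
\]
Multiply by $e^{-z}$ and integrate, using $\delta E(0,t)=0$. Integration by parts produces a term $\int e^{-z}|\delta E|^2dz$ on the left, which cancels the one on the right. Dropping the nonnegative boundary term leaves
\[
\frac{d}{dt}\int_0^1e^{-z}|\delta\bm b|^2dz\le\frac94m^2\int_0^1e^{-z}|\delta\bm b|^2dz .
\]
Initially $\|\delta\bm b\|^2=\|\bar R(\cdot,-T)\|^2\le K/T$. With Eq.~(\ref{m}) we conclude that
\begin{equation}\label{write}
\|\bm b(\cdot,0)-\bm b_*\|^2\le\frac KT\,\exp\big[1+9K(1+2\sqrt K)^2\big].
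\end{equation}
The amplification factor does not depend on $T$, so the error tends to zero.

In physical units, Eq.~(\ref{energy}) says that $F_P$ is at most $N\int\rho_{22}dz$ evaluated on the profile $\bm b_*$. The condition $\bm b_*(1)=\bm b_0$ is harmless. It is met by reducing the excitation smoothly to zero in a thin exit layer, which changes $M$ arbitrarily little and lowers the fluence. We have proved the following.

\emph{For any smooth $\alpha(z)\in[0,\pi/2]$ and $\phi(z)$, the state}
\begin{equation}\label{opt}
\cos\alpha\,|1\rangle+i\sin\alpha\,e^{i\phi}|2\rangle
\end{equation}
\emph{can be prepared with arbitrarily small mean error $M$ by a Pump pulse of finite duration with $F_P\le N\int_0^L\sin^2\alpha\,dz$.}

\subsection{The Stokes pulse and the exact saturation law}\label{stokes}

Once the Pump has ended, we apply the input $\Omega_S(0,t)=\pi/\tau$ for $0<t<\tau$. It is useful in two opposite limits.

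\emph{Short pulse.} Take as comparison the state (\ref{opt}), driven by this Stokes field at every depth and by no Pump field. It ends in
\begin{equation}\label{any}
\cos\alpha(z)\,|1\rangle+\sin\alpha(z)\,e^{i\phi(z)}|3\rangle .
\end{equation}
Its defect is at most $\kappa L$, so by Eq.~(\ref{comp}) the added error vanishes as $\tau\to0$. Thus \emph{every smooth profile (\ref{any}) can be prepared to any accuracy with no more Pump photons than it stores.} In particular, Eq.~(\ref{upper}) is sharp for every $q$, including $q=0$. However, $F_S=N\pi^2/2\kappa_S\tau$ is large in this limit.

\emph{Long pulse.} The Stokes fluence vanishes as $\tau\to\infty$. The obstacle is now that state $|2\rangle$ may radiate back to $|1\rangle$ before it is transferred. We prevent this by making the optical coherence subradiant. Take a constant $\sin^2\alpha=x\in(0,1/2]$ and $\phi=qz$, and use as comparison
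\begin{equation}\label{amp}
|\bar\psi\rangle=\sqrt{1-x}\,|1\rangle+\sqrt x\,e^{iqz}\Big(i\cos\frac\vartheta2\,|2\rangle+\sin\frac\vartheta2\,|3\rangle\Big),
\qquad\bar\Omega_P=0,\qquad\bar\Omega_S=\vartheta_t .
\end{equation}
This satisfies Eq.~(\ref{liou}) for any real $\vartheta(z,t)$. We define $\vartheta$ by
\begin{equation}\label{sg}
\vartheta_{zt}=\tfrac12\kappa_Sx\sin\vartheta,\qquad\vartheta(z,0)=0,\qquad\vartheta(0,t)=\pi\min(t/\tau,1),
\end{equation}
which makes $d_S=0$. Note that $\vartheta$ does not depend on $q$.

For $t\ge\tau$ put $\chi=\vartheta-\pi$. In units of $L$ and $2/\kappa_SxL$, the triple $(p,w,E)=(\sin\chi,\cos\chi,\chi_t)$ is a free decay of Eq.~(\ref{two}) with $\chi(0,t)=0$. By Eq.~(\ref{dec2}), $\cos\chi\to1$ uniformly in $z$. Since $\chi$ is continuous in $z$ and vanishes at the entrance, $\chi\to0$ uniformly. So however weak the pulse is, the comparison state completes the transfer to $|3\rangle$, with the same sign at every depth.

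The only defect is the Pump field that this state would radiate. Integration by parts gives
\begin{equation}\label{defect}
|d_P|=\kappa_P\sqrt{x(1-x)}\left|\int_0^ze^{iqz'}\cos\frac\vartheta2\,dz'\right|
\le\frac{\kappa_P}{|q|}\left(1+\frac14\int_0^L|\vartheta_z|\,dz\right).
\end{equation}
On any fixed time interval this tends to zero uniformly as $|q|\to\infty$.

Given $\eta>0$, we choose the parameters in the following order.
\begin{enumerate}
\item Choose $\tau$ so large that $F_S\le\eta NL$.
\item Choose $T_S\ge\tau$ so that $\sin(\vartheta/2)\ge1-\eta/2$ throughout the target at $t=T_S$.
\item Take any $q$ large enough in modulus that $T_S\,e^{2\sqrt{\kappa LT_S}}\sup|d_P|\le\eta/8$.
\item By Sec.~\ref{pump}, choose a Pump pulse with $F_P\le xNL$ and $M(0)\,e^{2\sqrt{\kappa LT_S}}\le\eta/8$.
\end{enumerate}
Equation (\ref{comp}) gives $M(T_S)\le\eta/4$, and $C_q$ differs from its comparison value by at most $2M$. These pulses therefore achieve
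\begin{equation}\label{ach}
F_P\le xNL,\qquad F_S\le\eta NL,\qquad C_q\ge2\sqrt{x(1-x)}-\eta .
\end{equation}
For a total budget $F$, take $x$ slightly below $\min\{F/NL,1/2\}$ and $\eta$ small. Comparison with Eq.~(\ref{upper}) gives our main result.

\emph{For all $\kappa_P,\kappa_S>0$, the supremum of the macro-coherence over all $q$ and all finite pulses with $F_P+F_S\le F$ is}
\begin{equation}\label{law}
\sup C_q=\begin{cases}1,&NL\le2F,\\[4pt] 2\sqrt{\dfrac F{NL}\Big(1-\dfrac F{NL}\Big)},&NL>2F.\end{cases}
\end{equation}

The optimal saturation distance is therefore $2F/N$, independently of the dipole moments. In barium the number of atoms prepared per photon is about $3.6\times10^3$ times that of Eq.~(\ref{fit}), and about $9\times10^3$ times that of dark-state preparation. The coherence also outlasts the pulses. The ideal final state is stationary without fields, so by Eq.~(\ref{comp}) a sufficiently accurate preparation is kept for any prescribed time.

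Relaxation does not alter the law in the limit of large optical depth. In units of $L$ and $1/\kappa_PL$, the lossless equations and the ratios $F_j/NL$ involve only $\kappa_S/\kappa_P$. One scaled protocol thus achieves Eq.~(\ref{ach}) for every $N$ and $L$. Using it as the comparison in Eq.~(\ref{comp}), we find that relaxation lowers $C_q$ by at most $A\,\Gamma/\kappa_PL$, where $A$ depends only on $x$, $\eta$ and $\kappa_S/\kappa_P$.

The freedom to choose $q$ cannot be dropped from Eq.~(\ref{law}). For $\kappa_P=\kappa_S$, Eqs.~(\ref{liou}) and (\ref{maxw}) give $\partial_t\rho_{31}=\partial_z(\Omega_S^*\Omega_P)/2\kappa$ \cite{Grig09}. By the Cauchy-Schwarz inequality,
\[
\tfrac12NL\,C_0\le\sqrt{F_PF_S}+\sqrt{F_P^{\rm out}F_S^{\rm out}},
\]
where the last two fluences are the transmitted ones. If $F_P=NL/2$ and $C_0\to1$, then $F_P^{\rm out}\to0$, while $F_S^{\rm out}\le F_S+NL$. This forces $F_S\ge NL/2$ in the limit.

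\subsection{Two-photon CPR without degradation}\label{cpr}

Equation (\ref{law}) concerns atoms that are coherent at the same retarded time. In CPR each atom gives its photon back, so the photon can be used again further on. We now show that this can continue indefinitely if $r=\sqrt{\kappa_S/\kappa_P}<1$, as in barium.

For real fields and a state $a|1\rangle-iy|2\rangle-c|3\rangle$ with real $a$, $y$, $c$, the equations are
\begin{equation}\label{real}
a_t=-\tfrac12\Omega_Py,\quad c_t=\tfrac12\Omega_Sy,\quad y_t=\tfrac12(\Omega_Pa-\Omega_Sc),\quad
\partial_z\Omega_P=-\kappa_Pay,\quad\partial_z\Omega_S=\kappa_Scy .
\end{equation}
Let $\lambda,s>0$, $v=2\lambda^2/\kappa_P$ and $\xi=\lambda(t-z/v)$. For a function $\theta(\xi)$, set
\begin{equation}\label{sol}
a=\cos\theta,\quad y=\theta',\quad c=s\sin r\theta,\qquad
\Omega_P=2\lambda\sin\theta,\quad\Omega_S=\Omega_0\cos r\theta,
\end{equation}
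with $\Omega_0=2\lambda rs$. Four of the equations (\ref{real}) then hold identically. The one for $y$ becomes
\begin{equation}\label{pend}
\theta''=\tfrac12U'(\theta),\qquad U(\theta)=\sin^2\theta-s^2\sin^2r\theta ,
\end{equation}
and normalization of the state is its first integral $\theta'^2=U$.

Consider $f(\theta)=\sin\theta/\sin r\theta$ on $(0,\pi)$. Since $\theta\cot\theta$ decreases there, $\theta f'/f=\theta\cot\theta-r\theta\cot r\theta<0$. So $f$ falls strictly from $1/r$ to $0$. Choose $\theta_*\in(0,\pi)$ and put $s=f(\theta_*)$. Then $U$ is positive on $(0,\theta_*)$, has a simple zero at $\theta_*$, and behaves as $\nu^2\theta^2$ near $0$, with $\nu=\sqrt{1-r^2s^2}>0$. Equation (\ref{pend}) therefore has the smooth even solution
\begin{equation}\label{quad}
|\xi|=\int_\theta^{\theta_*}\frac{d\theta_1}{\sqrt{U(\theta_1)}},
\end{equation}
which decays as $e^{-\nu|\xi|}$. At $\xi=0$ we have $y=0$, $a=\cos\theta_*$ and $c=\sin\theta_*$, so that $|\rho_{13}|=|\sin2\theta_*|/2$. This proves the following.

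\emph{For $\kappa_S<\kappa_P$, any $\Omega_0>0$, and $\theta_*=\pi/4$ or $3\pi/4$, the pulses (\ref{sol}) and (\ref{quad}) propagate without change of shape. At every depth the atoms start in $|1\rangle$, reach exactly $|\rho_{13}|=1/2$, and return to $|1\rangle$.}

The inequality of the oscillator strengths is what makes this work. For $r=1$ one has $y^2=(1-s^2)\sin^2\theta$, so in a pulse of this form state $|2\rangle$ is never empty while $|3\rangle$ is populated.

A finite target needs only finite pulses. Switch both inputs on at $t=-T_0$, with all atoms in $|1\rangle$, and follow them up to $t=L/v+T_0$. By the pointwise form of Eq.~(\ref{comp}), the error at every depth is at most a constant times
\[
\exp\Big[-\nu\lambda T_0+2\lambda\sqrt{2(L/v)(2T_0+L/v)}\Big].
\]
This vanishes as $T_0\to\infty$. It is exponentially small in $L$ if $T_0$ is a sufficiently large fixed multiple of $L/v$. A fixed Pump fluence thus serves any length, with a Stokes duration proportional to that length.

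We next bound the speed of any other pulses. Let $J(z)=\int_0^z|\rho_{23}|dz'$. Since $|\rho_{23}|\le(1-\rho_{11})/2$, Eq.~(\ref{count}) gives $J(L)\le F_P/2N$. Moreover,
\[
|\partial_t\rho_{33}|\le|\Omega_S|\,|\rho_{23}|\le\big(|\Omega_S(0,t)|+\kappa_SJ\big)\,\partial_zJ .
\]
An atom that goes from $|1\rangle$ to maximum coherence and back has $\int|\partial_t\rho_{33}|dt\ge1$. Suppose that all atoms in a length $L$ do so within a time $T$, with $|\Omega_S(0,t)|\le\Omega_0$. Integration over $z$ and $t$ gives
\begin{equation}\label{rate}
\frac{NL}T\le\frac{F_P\Omega_0}2\left(1+\frac{\kappa_SF_P}{4N\Omega_0}\right).
\end{equation}

For the solution (\ref{sol}), the Pump fluence and the steady rate $Nv$ are
\begin{equation}
F_P=\frac{4\lambda N}{\kappa_P}\,I,\qquad Nv=\frac{F_P\Omega_0}{4rsI},\qquad
I=\int_0^{\theta_*}\frac{\sin^2\theta\,d\theta}{\sqrt U}=\int_0^{u_*}\frac{du}{\sqrt{1-h^2}},
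\end{equation}
where $u=1-\cos\theta$ and $h=s/f(\theta)$. The standard identity \cite{AS}
\[
h=rs\;{}_2F_1\big(1+r,1-r;\tfrac32;\tfrac u2\big)
\]
expresses $h$ as a series with positive coefficients, so $h^2$ is increasing and convex in $u$. Take $\theta_*=3\pi/4$, so that $u_*=1+1/\sqrt2$, and let $h_1=s\sin(r\pi/2)$ be the value of $h$ at $u=1$. Bounding $h^2$ by $h_1^2$ on $[0,1]$ and by its chord on $[1,u_*]$ gives
\begin{equation}
I\le\frac{1+\sqrt2}{\sqrt{1-h_1^2}} .
\end{equation}
For barium $r=0.0152$, $rs=0.3002$ and $h_1^2=0.2223$. Hence $I\le2.74$ and $Nv\ge0.303\,F_P\Omega_0$. The correction in Eq.~(\ref{rate}) is $rI/2s<0.002$. The steady rate is therefore at least 60\,\% of the limit for any pulses with the same Pump fluence and peak Stokes field.

With the value $\Omega_0=20\,{\rm ns}^{-1}$ of Ref.~\cite{MV}, we find $F_P\le4.3\times10^4\,\mu{\rm m}^{-2}$, about a third of the Pump fluence used there. The rate is $Nv=2.6\times10^5\,\mu{\rm m}^{-2}{\rm ns}^{-1}$, so the wave crosses the whole distance (\ref{fit}) every 1.2\,ns of retarded time and continues unchanged. In steady propagation it uses $s^2\simeq390$ Stokes photons per atom, 4.6 times fewer than the Gaussian pulses.

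\section{Conclusions}

We have replaced the fitted saturation law (\ref{fit}) by the exact optimum (\ref{law}) over all pulses, valid for any ratio of oscillator strengths. Maximum macro-coherence costs half a photon per atom, so the large Stokes energy of earlier schemes is not a limit set by propagation. Conversely, no shortcut to adiabaticity can go below this cost: $10^{21}$ maximally coherent barium atoms require at least about 180\,J of Pump light. For transient coherence with $\kappa_S<\kappa_P$ there is no saturation distance at all.

These are results about the plane-wave semiclassical model, and they apply while bandwidths and $|q|$ remain small on optical scales. The supremum in Eq.~(\ref{law}) is approached as a limit, and our constants are too crude to specify an experiment. We have not shown that the optimal pulses share the robustness of adiabatic ones. In particular, the weak-Stokes protocol keeps the transition $|2\rangle\to|3\rangle$ inverted for a long time. Emission triggered by vacuum fluctuations, which the model omits, may therefore restrict how closely the optimum can be approached. The pulses of Sec.~\ref{cpr} populate $|2\rangle$ transiently and will be attenuated by its decay, and their stability over long distances is not established. The two-photon background identified in Ref.~\cite{MV} also remains. The natural next problem for RENP is to find the lowest photon cost at a prescribed tolerance to noise.

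\begin{thebibliography}{99}
\bibitem{Fukumi} A. Fukumi \emph{et al.}, Prog. Theor. Exp. Phys. \textbf{2012}, 04D002 (2012).
\bibitem{Boyero} R. Boyero, A. V. Carpentier, J. J. Gomez-Cadenas and A. Peralta Conde, arXiv:1510.04852.
\bibitem{MV} J. Mart\'in Vaquero, J. Cuevas-Maraver and A. Peralta Conde, arXiv:1609.08295.
\bibitem{Jain} M. Jain, H. Xia, G. Y. Yin, A. J. Merriam and S. E. Harris, Phys. Rev. Lett. \textbf{77}, 4326 (1996).
\bibitem{Kozlov} V. V. Kozlov and E. B. Kozlova, Opt. Commun. \textbf{282}, 892 (2009).
\bibitem{HarrisLuo} S. E. Harris and Z.-F. Luo, Phys. Rev. A \textbf{52}, R928 (1995).
\bibitem{Grobe} R. Grobe, F. T. Hioe and J. H. Eberly, Phys. Rev. Lett. \textbf{73}, 3183 (1994).
\bibitem{Grig01} G. G. Grigoryan and Y. T. Pashayan, Phys. Rev. A \textbf{64}, 013816 (2001).
\bibitem{Grig09} G. G. Grigoryan \emph{et al.}, arXiv:0903.3911.
\bibitem{Sandor} N. Sandor, G. Demeter, D. Dzsotjan and G. P. Djotyan, Phys. Rev. A \textbf{89}, 033823 (2014).
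\bibitem{Bolshov} L. A. Bol'shov and V. V. Likhanskii, Sov. J. Quantum Electron. \textbf{15}, 889 (1985).
\bibitem{Hioe} F. T. Hioe and R. Grobe, Phys. Rev. Lett. \textbf{73}, 2559 (1994).
\bibitem{Park} Q-H. Park and H. J. Shin, arXiv:solv-int/9709003.
\bibitem{Steudel} H. Steudel, Physica D \textbf{6}, 155 (1983).
\bibitem{Gorshkov} A. V. Gorshkov \emph{et al.}, Phys. Rev. Lett. \textbf{98}, 123601 (2007); Phys. Rev. A \textbf{76}, 033805 (2007).
\bibitem{Moiseev} S. A. Moiseev and W. Tittel, arXiv:0812.1730.
\bibitem{Kalachev} A. Kalachev and S. Kr\"oll, arXiv:quant-ph/0606155.
\bibitem{Lamb} S. L. McCall and E. L. Hahn, Phys. Rev. \textbf{183}, 457 (1969); G. L. Lamb, Jr., Rev. Mod. Phys. \textbf{43}, 99 (1971).
\bibitem{Tanaka} M. Tanaka, K. Tsumura, N. Sasao, S. Uetake and M. Yoshimura, Phys. Rev. D \textbf{96}, 113005 (2017).
\bibitem{Burnham} D. C. Burnham and R. Y. Chiao, Phys. Rev. \textbf{188}, 667 (1969).
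\bibitem{LiMiller} S. Li and P. D. Miller, arXiv:2105.13293.
\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions} (Dover, New York, 1965), Sec.~15.1.
\end{thebibliography}

\end{document}
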